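\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\bd{\partial}
\newcommand\Nb{\overline N}
\newcommand\Pt{\widetilde\Pi}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Exponential conjugacy growth in CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of conjugacy classes that meet a ball in a group
acting properly and cocompactly on a CAT(0) space. We show that the
group is virtually abelian or has exponential conjugacy growth whenever
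the space is a cube complex or a product of Euclidean buildings.
Together with the recently announced rank rigidity theorem, our results
give the same alternative for every geodesically complete CAT(0) space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting the conjugacy classes of a group that have a short
representative is the algebraic counterpart of counting short closed
geodesics. In negative curvature these counts have long been known to
grow exponentially. In this paper we treat nonpositive curvature, where
a conjugacy class corresponds to a whole family of parallel geodesics
and can have very many short representatives.

Let $G$ be a group with a finite generating set. For a subset
$C\subseteq G$, let $\beta_C(n)$ be the number of conjugacy classes of
$G$ that contain an element of $C$ of word length at most $n$. We say
that $C$ has {\em exponential conjugacy growth} if
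\[
\liminf_{n\to\infty}\tfrac1n\log\beta_C(n)>0 .
\]
This property does not depend on the generating set. The function
$\beta_G$ is the {\em conjugacy growth function} of $G$. All of our
CAT(0) spaces are proper, and an isometric action is {\em geometric} if
it is properly discontinuous and cocompact. A space is
{\em geodesically complete} if every geodesic segment extends to a line.
We refer to~\cite{bh} for background.

Guba and Sapir~\cite{gs} proposed that in naturally occurring classes of
groups, exponential growth should imply exponential conjugacy growth.
Breuillard and Cornulier~\cite{bc} confirmed this for solvable groups,
and Breuillard, Cornulier, Lubotzky and Meiri~\cite{bclm} for linear
groups. Hull and Osin~\cite{ho} proved it for acylindrically hyperbolic
groups; see~\cite{dy} for sharper estimates. This covers groups acting
geometrically on a CAT(0) space with a rank one isometry, for which
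Gekhtman and Yang~\cite{gy} have found the order of growth.

Without linearity or a rank one isometry much less is known. The simple
lattices in products of trees of Burger and Mozes~\cite{bm2} have neither
property. Nor do the lattices of exotic $\widetilde A_2$-buildings, by
work of Bader, Caprace and L\'ecureux~\cite{bcl}. The best general bound
that we know of is due to von Puttkamer and Wu~\cite{pw}. They show that
the conjugacy growth of a CAT(0) group containing $\Z^2$ is faster than
linear, and deduce that a cocompactly cubulated group with at most linear
conjugacy growth is virtually cyclic. In Section~\ref{sec:cat0} we obtain
the full alternative.

\medskip

\noindent{\bf Corollary~\ref{cor:cube}.}
{\em A group acting geometrically on a CAT(0) cube complex is virtually
abelian or has exponential conjugacy growth.}

\medskip

\noindent{\bf Theorem~\ref{thm:complete}.}
{\em A group acting geometrically on a geodesically complete CAT(0) space
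is virtually abelian or has exponential conjugacy growth.}

\medskip

Both are deduced from Theorem~\ref{thm:product}, which concerns products
of the spaces that occur in rank rigidity. Theorem~\ref{thm:complete}
and its consequence Corollary~\ref{cor:geodesics} use the solution of the
Rank Rigidity Conjecture in the recent preprint~\cite{rr}. All of our
other results rely only on published work.

The main difficulty is that a group acting geometrically on a product
need not act properly on the factors. In Section~\ref{sec:rankone} we
consider factors of rank one.

\medskip

\noindent{\bf Theorem~\ref{thm:rankone}.}
{\em Let $G$ act geometrically on a product $Y\times Z$ of CAT(0) spaces,
preserving the factors, and suppose that some element of $G$ acts on $Y$
as a rank one isometry. Then either $G$ has exponential conjugacy growth,
or $G$ acts geometrically on $Y'\times Z$, with the same action on $Z$,
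where $Y'$ is a line, a rank one symmetric space of noncompact type, or a
semiregular tree with all degrees at least $3$.}

\medskip

The division into cases in its proof is the one used by Bestvina and
Fujiwara~\cite{bf} and Caprace and Fujiwara~\cite{cf} to construct
quasimorphisms. The trees that remain are those for which that
construction fails; compare~\cite[Theorem~H]{cs}. In
Section~\ref{sec:buildings} we handle these trees together with all
Euclidean buildings of higher dimension.

\medskip

\noindent{\bf Theorem~\ref{thm:buildings}.}
{\em Let $G$ act geometrically on a product
$\Delta_1\times\cdots\times\Delta_k$ of $k\ge1$ Euclidean buildings,
preserving the factors and the types. Then every coset of a normal
subgroup of finite index in $G$ has exponential conjugacy growth.}

\medskip

The idea is to avoid regular elements, whose axes fill out flats. We use
elements that translate in a singular direction and fix only a bounded
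set transversally, so that each has a canonical axis. They are produced
from the group of projectivities, whose role as a holonomy group is due
to Leeb~\cite{leeb} and to Bader, Caprace and L\'ecureux~\cite{bcl}.
Either the canonical axes distinguish exponentially many conjugacy
classes, or the action on the factor is so transitive that the factor
can be removed.

Section~\ref{sec:open} lists some problems that remain.

\section{Conjugacy growth and rank one factors}\label{sec:rankone}

We will use two elementary facts without comment. If a quotient of $G$
has exponential conjugacy growth, then so does $G$. The same holds for a
subgroup $H$ of finite index, since a conjugacy class of $G$ contains at
most $[G:H]$ conjugacy classes of $H$.

Our lower bounds come from counting cyclic words, as is done for HNN
extensions in~\cite{gs} and for free products in~\cite{ch}.

\begin{lemma}\label{lem:necklace}
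Suppose that for each $k\ge1$ and $\nu\in\{1,2\}^k$ there is an element
$w_\nu\in C$ of length $O(k)$. Suppose also that for
$\nu,\nu'\in\{1,2\}^k$, the elements $w_\nu$ and $w_{\nu'}$ are conjugate
only if $\nu'$ is a cyclic permutation of $\nu$. Then $C$ has exponential
conjugacy growth.
\end{lemma}

\begin{proof}
For each $k$ these elements lie in at least $2^k/k$ conjugacy classes.
\end{proof}

A line in a CAT(0) space has {\em rank one} if it bounds no flat
half-plane. A {\em rank one isometry} is a hyperbolic isometry with an
axis of rank one.

\begin{theorem}\label{thm:rankone}
Let $G$ act geometrically on a product $Y\times Z$ of CAT(0) spaces,
preserving the factors, and suppose that some element of $G$ acts on $Y$
as a rank one isometry. Then either $G$ has exponential conjugacy growth,
or $G$ acts geometrically on $Y'\times Z$, with the same action on $Z$,
where $Y'$ is a line, a rank one symmetric space of noncompact type, or a
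semiregular tree with all degrees at least $3$.
\end{theorem}

We first fix notation and prove two lemmas. Let $L$ be the closure of the
image of $G$ in $\Isom(Y)$. Let $b\in G$ have a rank one axis $\gamma$ in
$Y$, with translation length $\tau$ and ends $b^\pm=\gamma(\pm\infty)$,
and put $o:=\gamma(0)$. The lines parallel to $\gamma$ form a product of
$\R$ with a compact convex set. The circumcenter of this set gives a
{\em central line}, which is invariant under the stabilizer of
$\{b^-,b^+\}$. Every element of $G$ is semisimple on $Y\times Z$, and
hence on $Y$.

We use the following facts from~\cite[Lemmas~III.3.1 and~III.3.3]{ballmann},
in which $\overline Y=Y\cup\bd Y$.
\begin{description}
\item[(R1)] The two ends of a rank one line have neighborhoods $U,V$ in
$\overline Y$ such that each point of $U$ is joined to each point of $V$
by a geodesic, and all such geodesics meet one fixed ball.
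\item[(R2)] As $n\to\infty$, the maps $b^{\pm n}$ converge to $b^\pm$
uniformly on compact subsets of $\overline Y\setminus\{b^\mp\}$. Each of
$b^\pm$ is joined to every other point of $\bd Y$ by a rank one line.
\end{description}

\begin{lemma}\label{lem:dense}
If $G$ preserves no line in $Y$, then $G$ fixes neither $b^+$ nor $b^-$,
and the orbit $Gb^+$ is dense in $\bd Y$.
\end{lemma}

\begin{proof}
The first claim follows from a standard argument; compare~\cite{ruane}.
Suppose that $G$ fixes $b^+$. Fix $z_0\in Z$, put $x_j:=(\gamma(j),z_0)$,
and choose $g_j\in G$ with $d(g_jx_0,x_j)$ bounded for $j\ge0$. For each
generator $s$ of $G$ the distances $d(x_j,sx_j)$ are bounded, so
$g_j^{-1}sg_j$ takes finitely many values. Along a subsequence these
values are constant, and then the elements $g_jg_i^{-1}$ are central.

These elements commute with $b$, so they translate the central line. For
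fixed $i$ and large $j$ the translation is nontrivial. Thus $G$
centralizes a hyperbolic isometry with ends $b^\pm$. It therefore
preserves the central line, a contradiction. The same argument applies
to $b^-$.

Now let $\eta\in\bd Y$. Choose $h_j\in G$ such that $h_jo\to\eta$ and
$h_j^{-1}o$ converges to some $\zeta\in\bd Y$. There is a point
$\xi\in Gb^+$ different from $\zeta$. By (R2) and (R1), the rays from
$h_j^{-1}o$ to $\xi$ pass within a bounded distance of $o$. So the rays
from $o$ to $h_j\xi$ pass within a bounded distance of $h_jo$, and
$h_j\xi\to\eta$.
\end{proof}

\begin{lemma}\label{lem:corners}
Suppose that $f\in G$ satisfies $fb^+\ne b^-$, and that no element of $L$
maps the pair $(b^-,fb^+)$ to $(b^-,b^+)$. Then $G$ has exponential
conjugacy growth.
\end{lemma}

\begin{proof}
Choose disjoint closed neighborhoods $U$ of $b^-$ and $V$ of $fb^+$, and
a constant $R$, such that every geodesic from $U$ to $V$ passes within
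$R$ of $o$. By (R2), the compact sets
\[
U_n:=b^{-n}f^{-1}(U\cup\{o\}),\qquad V_n:=fb^n(V\cup\{o\})
\]
shrink to $b^-$ and $fb^+$ respectively. Fix $n_0$ such that for all
$n\ge n_0$ we have $U_n\subseteq U$, $V_n\subseteq V$ and
$d(o,fb^no)>4R+1$.

Consider $w=fb^{n_1}\cdots fb^{n_k}$ with all $n_i\ge n_0$, and extend
the sequence $(n_i)$ periodically. Define $g_i$ for $i\in\Z$ by $g_0=1$
and $g_i=g_{i-1}fb^{n_i}$, and put $p_i:=g_io$. For $l<i<j$ we have
\[
p_l\in g_iU_{n_i}\qquad\text{and}\qquad p_j\in g_iV_{n_{i+1}} .
\]
So $[p_l,p_j]$ passes within $R$ of $p_i$, and induction gives
$d(p_l,p_j)\ge j-l$. Since $wp_i=p_{i+k}$, the element $w$ is hyperbolic
on $Y$.

Let $\alpha$ be any axis of $w$. Its ends lie in $g_iU_{n_i}$ and
$g_iV_{n_{i+1}}$, so we can choose times $t_i$ with
$d(\alpha(t_i),p_i)\le R$. We call these times the {\em corners} of
$\alpha$. The ray from $p_{i-1}$ to $\alpha(\infty)$ passes within $R$ of
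$p_i$, and at time $u$ it is within $R$ of $\alpha(t_{i-1}+u)$. Hence
$t_i>t_{i-1}$. With $A:=3R+d(o,fo)$, convexity of the metric gives
\begin{equation}\label{eq:corners}
|t_i-t_{i-1}-n_i\tau|\le A,\qquad
d\bigl(\alpha(t_{i-1}+u),\,g_{i-1}f\gamma(u)\bigr)\le A
\end{equation}
for $0\le u\le t_i-t_{i-1}$.

\smallskip

\noindent{\it Claim:} There is a constant $D$ with the following
property. Let $w,w'$ be two such products with all exponents at least
$D$, let $w'=xwx^{-1}$ with $x\in G$, and let $\alpha$ be an axis of $w$.
Then each corner of $\alpha$ is within $D$ of a corner of the axis
$x\alpha$ of $w'$.

\smallskip

\noindent{\it Proof of claim.} Otherwise for each $D$ there is an example
in which some corner $t_i$ has no corner of $x\alpha$ within distance
$D$. Put $\delta_D(u):=g_i^{-1}\alpha(t_i+u)$. Then
$d(\delta_D(0),o)\le R$, and the ends of $\delta_D$ tend to $b^-$ and
$fb^+$ as $D\to\infty$. Apply \eqref{eq:corners} to $x\alpha$ and adjust
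by a power of $b$. This gives $y_D\in G$ with
\[
d(y_D\delta_D(u),\gamma(u))\le A+\tau\qquad\text{for }|u|\le D .
\]
Along a subsequence $\delta_D$ converges to a line from $b^-$ to $fb^+$,
and $y_D$ converges to some $y\in L$. Then $y$ maps $(b^-,fb^+)$ to
$(b^-,b^+)$, contrary to the hypothesis. This proves the Claim.

\smallskip

Choose an integer $K\ge\max\{n_0,D\}$ with $K\tau>2D+2A$, and let $w_\nu$
be the product with $n_i=K\nu_i$. Consecutive corners are more than $2D$
apart. So if $w_\nu$ and $w_{\nu'}$ are conjugate, the Claim, applied in
both directions, gives an increasing bijection between their corners that
moves each by at most $D$. By \eqref{eq:corners}, corresponding exponents
differ by less than $K$, and hence are equal. Now
Lemma~\ref{lem:necklace} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
If $G$ preserves a line in $Y$, take $Y'$ to be that line. So assume that
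it preserves none, and that $G$ does not have exponential conjugacy
growth. In particular $\bd Y$ has more than two points.

Let $\eta\in\bd Y\setminus\{b^-\}$. By Lemmas~\ref{lem:dense}
and~\ref{lem:corners} there are $y_j\in L$ with $y_jb^-=b^-$ and
$y_jb^+\to\eta$. By (R1) and (R2) the lines $y_j\gamma$ meet a fixed
ball. After multiplying on the right by powers of $b$, the $y_j$
therefore accumulate at an element of $L$ that fixes $b^-$ and maps $b^+$
to $\eta$. Since $L$ does not fix $b^-$, it is $2$-transitive on $\bd Y$.

Every line in $Y$ is now parallel to a translate of $\gamma$, so $Y$
contains no flat plane. Hence $Y$ is Gromov
hyperbolic~\cite[Theorem~III.H.1.5]{bh}. Thus $L$ is a non-elementary
hyperbolic locally compact group that is transitive on its boundary.
Caprace, Cornulier, Monod and Tessera~\cite[Theorems~D and~8.1]{ccmt}
show that such a group acts continuously, properly and cocompactly on a
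rank one symmetric space or on a locally finite semiregular tree. Let
$Y'$ be this space, with any vertices of degree $2$ erased.

The group $G$ maps with finite kernel onto a cocompact lattice of
$L\times\Isom(Z)$. Hence it acts geometrically on $Y'\times Z$.
\end{proof}

\section{Conjugacy growth and Euclidean buildings}\label{sec:buildings}

By a {\em Euclidean building} we mean a thick, locally finite,
irreducible simplicial affine building, with its CAT(0) metric and its
complete system of apartments. We require the number of chambers on a
panel to depend only on the type of the panel. This is automatic in
dimension at least $2$, and in dimension $1$ it says that the tree is
semiregular. Isometries are simplicial, and the pointwise stabilizer of a
bounded set is open in the isometry group.

\begin{theorem}\label{thm:buildings}
Let $G$ act geometrically on a product
$\Delta_1\times\cdots\times\Delta_k$ of $k\ge1$ Euclidean buildings,
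preserving the factors and the types. Then every coset of a normal
subgroup of finite index in $G$ has exponential conjugacy growth.
\end{theorem}

The proof rests on Propositions~\ref{prop:bounded} and~\ref{prop:dichotomy}
below. We begin with the standard facts that we need about a Euclidean
building $\Delta$ of dimension $r$ and its spherical building $\bd\Delta$
at infinity; see~\cite{abr} and~\cite[Section~4]{kl}. Lines are always
parametrized by arc length. The {\em shape} of a geodesic is its
composition with the type-preserving map from $\Delta$ onto a fixed
closed chamber.
\begin{description}
\item[(B1)] Lines that agree on an interval have the same shape. A line
ending at a vertex of $\bd\Delta$ has periodic shape. The number of
extensions of a geodesic segment by a given length is finite and depends
only on its shape. (At a branch point, the continuations correspond to
the simplices of the link opposite a given one.)
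\item[(B2)] There is $\varepsilon>0$ such that if two rays from one point
to vertices of $\bd\Delta$ separate at time $u_0$, then at time $u\ge u_0$
they are at least $\varepsilon(u-u_0)$ apart. (Only finitely many angles
occur between such rays.)
\item[(B3)] Let $\eta,\xi$ be opposite vertices of $\bd\Delta$. The union
of the lines from $\eta$ to $\xi$ is isometric to $\R\times Y$, and every
ray to $\xi$ eventually lies in it. The boundary $\bd Y$ is identified
with each of the residues $\Res\xi$ and $\Res\eta$. The resulting map
$\Res\xi\to\Res\eta$ is the projection, called a {\em perspectivity}. If
$r=1$ then $Y$ is a point. If $r\ge2$ and the type of $\xi$ is an end node
of the diagram of $\bd\Delta$, then $Y$ is a Euclidean building of
dimension $r-1$.
\item[(B4)] The union of the flats parallel to a wall $H$ is isometric to
$H\times\mathcal T$, where $\mathcal T$ is a locally finite tree with all
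degrees at least $3$. The ends of $\mathcal T$ correspond to the roots of
$\bd\Delta$ bounded by $\bd H$. The edges at the vertex that represents
$H$ correspond to the chambers on any given panel of $H$.
\end{description}

A group is {\em strongly transitive at infinity} if it preserves the types
of $\bd\Delta$ and is transitive on pairs consisting of an apartment of
$\bd\Delta$ and a chamber in it. For a tree this means $2$-transitivity
on the ends.

Call an isometry {\em confined} if its fixed set is nonempty and bounded.
Suppose that $x$ is confined, and that $x'$ agrees with $x$ on a ball
containing $\Fix(x)$ in its interior. Then $\Fix(x')=\Fix(x)$, since fixed
sets are convex. In particular the confined isometries of a building form
an open set.

Our first proposition is a version for buildings of Jordan's theorem that
a transitive permutation group of finite degree at least $2$ contains a
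derangement. The alternating sum in its proof is modeled on the
Euler--Poincar\'e function of Kottwitz~\cite{kottwitz}.

\begin{proposition}\label{prop:bounded}
Let $Y$ be a Euclidean building, and let $\Lambda\le\Isom(Y)$ be closed
and strongly transitive at infinity. Let $g\in\Isom(Y)$ normalize
$\Lambda$ and preserve the types of $\bd Y$. Then $g\Lambda$ contains a
confined isometry.
\end{proposition}

\begin{proof}
Let $\Lambda_0$ be the subgroup of $\Lambda$ that preserves the types of
$Y$. For a simplex $\sigma$, let $P_\sigma$ be its stabilizer in
$\Lambda_0$.

We first show that $\Lambda_0$ is transitive on chambers. Let $H$ be a
wall, represented by the vertex $v$ of the tree $\mathcal T$ in (B4). The
pointwise stabilizer of $\bd H$ in $\Lambda$ acts on $H\times\mathcal T$.
It acts by translations on the first factor, and it is $2$-transitive on
the ends of $\mathcal T$. By~\cite[Lemma~3.1.1]{bm1}, applied to the
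closure of its image, its subgroup fixing $v$ is $2$-transitive on the
edges at $v$. The commutator subgroup of this last group fixes $H$
pointwise and is still transitive on those edges.

So the stabilizer in $\Lambda_0$ of each panel is transitive on the
chambers containing that panel. Hence $\Lambda_0$ is chamber transitive
and is generated by compact subgroups. In particular it is unimodular.

We may now assume that $g$ stabilizes a chamber $c$. Put $S:=g\Lambda_0$,
and transfer the Haar measure $\mu$ of $\Lambda_0$ to $S$. This measure is
invariant under conjugation by $\Lambda_0$. All elements of $S$ induce the
same permutation of the types of $Y$. Call a nonempty simplex $\sigma$
{\em admissible} if its set of types is a union of $j$ cycles of this
permutation, and in that case put $\epsilon(\sigma):=(-1)^{j-1}$. The
elements of $S$ that stabilize an admissible face $\sigma$ of $c$ form the
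set $gP_\sigma$. Moreover
\begin{equation}\label{eq:euler}
\sum_{\sigma\subseteq c}\epsilon(\sigma)=1 ,
\end{equation}
where here and below all sums are over admissible simplices.

For $x\in S$ let $F(x)$ be the set of vertices of $\bd Y$ fixed by $x$. We
check that $F(x)$ is finite for almost every $x\in gP_\sigma$. The
vertices of $\bd Y$ of one type form a compact space on which $\Lambda$ is
transitive. The orbits of the open subgroup $P_\sigma$ on it are therefore
open. So $P_\sigma$ has finitely many orbits, say $N_0$, on the vertices
of $\bd Y$.

Let $V_n$ be the finite set of initial segments of length $n$ of the rays
from the barycenter of $\sigma$ to these vertices. A random element of
$gP_\sigma$ fixes a given $v\in V_n$ with probability $0$ or
$1/|P_\sigma v|$. Thus its expected number of fixed points in $V_n$ is at
most $N_0$. By Fatou's lemma the expectation of $|F(x)|$ is at most $N_0$
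as well.

Suppose now that $S$ contains no confined isometry. Then every
$x\in gP_\sigma$ fixes a ray. Since $x$ preserves the types of $\bd Y$,
the set $F(x)$ is nonempty.

For a simplex $\sigma$ and a vertex $\zeta$ of $\bd Y$, let
$\sigma^\zeta\supseteq\sigma$ be the simplex whose interior contains an
initial open interval of the ray from the barycenter of $\sigma$ to
$\zeta$. An isometry that stabilizes $\sigma$ and fixes $\zeta$ also
stabilizes $\sigma^\zeta$. For admissible $\sigma\subseteq\rho$ define
\[
t(\sigma,\rho):=\int_{\{x\in S\,:\,x\rho=\rho\}}
\frac{|\{\zeta\in F(x):\sigma^\zeta=\rho\}|}{|F(x)|}\,d\mu(x).
\]
The function $t$ is $\Lambda_0$-invariant. An element of $S$ that
stabilizes $\rho$ stabilizes all of its admissible faces, and so
\begin{equation}\label{eq:out}
\sum_{\rho\supseteq\sigma}t(\sigma,\rho)=\mu(P_\sigma).
\end{equation}

On the other hand, fix $\rho$, an element $x\in S$ stabilizing $\rho$, and
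$\zeta\in F(x)$. Take an apartment that contains $\rho$ and has $\zeta$ in
its boundary. If the direction of $\zeta$ is not tangent to $\rho$, then
no face satisfies $\sigma^\zeta=\rho$. If it is tangent, let $I$ be the
set of vertices of $\rho$ whose barycentric coordinates strictly increase
in that direction. This set is nonempty, proper and $x$-invariant. We have
$\sigma^\zeta=\rho$ exactly when $\sigma$ contains all vertices of $\rho$
outside $I$, and the signs of the admissible faces with this property sum
to zero. Therefore
\begin{equation}\label{eq:in}
\sum_{\sigma\subseteq\rho}\epsilon(\sigma)\,t(\sigma,\rho)=0 .
\end{equation}

The group $P_\sigma$ is transitive on the simplices $\rho\supseteq\sigma$
of a given type, so there are $\mu(P_\sigma)/\mu(P_\rho)$ of them. Now
\eqref{eq:euler}, \eqref{eq:out} and \eqref{eq:in} give
\[
1=\sum_{\sigma\subseteq c}\frac{\epsilon(\sigma)}{\mu(P_\sigma)}
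\sum_{\rho\supseteq\sigma}t(\sigma,\rho)
=\sum_{\rho\subseteq c}\frac1{\mu(P_\rho)}
\sum_{\sigma\subseteq\rho}\epsilon(\sigma)\,t(\sigma,\rho)=0 ,
\]
a contradiction.
\end{proof}

Next we set up the holonomy along singular lines of a Euclidean building
$\Delta$. Fix opposite vertices $\eta_0,\xi_0$ of $\bd\Delta$ such that
the type $\theta$ of $\xi_0$ is an end node. Let
$\Phi_0:\R\times Y\to\Delta$ be the embedding given by (B3). A {\em frame}
is an isometry $\Phi$ from $\R\times Y$ onto the union of the lines from a
vertex $\eta$ to an opposite vertex $\xi$ of type $\theta$, such that each
$\Phi(\cdot,y)$ is one of these lines. We call $(\eta,\xi)$ the {\em ends}
of $\Phi$. Two frames with the same ends differ by an element of
$\R\times\Isom(Y)$, acting on the right.

Frames $\Phi,\Phi'$ are {\em forward asymptotic} if for every $y\in Y$ we
have $\Phi(u,y)=\Phi'(u,y)$ for all large $u$. {\em Backward asymptotic}
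frames are defined symmetrically. Let $\sim$ be the equivalence relation
generated by these two relations.

Suppose that $\Phi$ has ends $(\eta,\xi)$ and that $\eta'$ is opposite
$\xi$. By (B3), exactly one frame with ends $(\eta',\xi)$ is forward
asymptotic to $\Phi$. The symmetric statement holds at the other end. In a
thick spherical building any two vertices of the same type have a common
opposite. So every possible pair of ends belongs to some frame equivalent
to $\Phi_0$. Define
\[
\Pt:=\{h\in\R\times\Isom(Y)\mid\Phi_0h\sim\Phi_0\},
\]
and let $\Pi$ be the image of this group in $\Isom(Y)$. By (B3), $\Pi$
acts on $\bd Y=\Res\xi_0$ as the group of {\em even projectivities}, that
is, of compositions of an even number of perspectivities.

The next lemma is classical; for $r=2$ it is due to Knarr~\cite{knarr}. We
include the short proof.

\begin{lemma}\label{lem:proj}
If $r\ge2$, then $\Pi$ is strongly transitive at infinity on $Y$.
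\end{lemma}

\begin{proof}
Even projectivities preserve types. Suppose first that $r=2$, so that
$\bd\Delta$ is a thick generalized $m$-gon with $m\ge3$. Let
$\xi_0,x,\xi',x'$ be a path without backtracking, and let $x_1\ne x$ be a
neighbor of $\xi_0$. The path $x_1,\xi_0,x,\xi',x'$ has length at most
$m+1$, so it lies in an apartment. Let $z$ be opposite $x$ in this
apartment, and let $\eta$ be a neighbor of $z$ outside it.

Then $\eta$ is opposite both $\xi_0$ and $\xi'$. The composition
$\Res\xi_0\to\Res\eta\to\Res\xi'$ sends $x$ to $x$ and $x_1$ to $x'$. By
comparing two choices of $x_1$, we see that the stabilizer of $x$ in $\Pi$
is transitive on the other neighbors of $\xi_0$. As $x$ is arbitrary,
$\Pi$ is $2$-transitive.

If $r\ge3$, then $\bd\Delta$ is Moufang by a theorem of Tits;
see~\cite[Chapter~7]{abr}. The root groups of the roots $\alpha$ with
$\xi_0\in\bd\alpha$ generate a group that is strongly transitive on
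$\Res\xi_0$. So it suffices to show that an element $u$ of such a root
group acts on $\Res\xi_0$ as an even projectivity.

By irreducibility, the vertices of type $\theta$ in an apartment, viewed
as unit vectors, span the ambient space and sum to zero. Hence one of
them, say $\zeta$, lies in the interior of $\alpha$. The element $u$ fixes
an apartment of $\Res\zeta$ and all chambers of $\Res\zeta$ adjacent to
its chambers. By Tits' rigidity theorem it acts trivially on $\Res\zeta$.
Let $\pi:\Res\xi_0\to\Res\zeta$ be an even projectivity. Then
$\pi u^{-1}=u\pi u^{-1}$ is one as well, and the assertion follows.
\end{proof}

We also need a recurrence statement, which is an instance of the mass
transport principle.

\begin{lemma}\label{lem:recurrence}
Let a unimodular locally compact group act on a directed graph, with
compact open vertex stabilizers and finitely many orbits of vertices.
Suppose that all vertices have the same out-degree $Q^+$ and the same
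in-degree $Q^-$, both finite and positive. If $s,s'$ lie in the same
component of the underlying undirected graph, then there is a directed
path of positive length from $s$ to a translate of $s'$.
\end{lemma}

\begin{proof}
For an invariant set $\Omega$ of vertices or of arrows, let $m(\Omega)$ be
the sum over its orbits of the reciprocal of the Haar measure of a
stabilizer. This is well defined by unimodularity. If $\Omega$ is a set of
vertices, then the arrows that start in $\Omega$ have mass $Q^+m(\Omega)$,
and those that end in $\Omega$ have mass $Q^-m(\Omega)$. Taking all
vertices gives $Q^+=Q^-$.

Now let $\Omega$ be the set of vertices reached by paths of positive
length from translates of $s$. Every arrow that starts in $\Omega$ ends in
$\Omega$. By the equality of masses, every arrow that ends in $\Omega$
starts in $\Omega$. So $\Omega$ contains the component of $s$, and in
particular $s'\in\Omega$.
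\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let a finitely generated group $G$ act cocompactly on a Euclidean building
$\Delta$, preserving types. Suppose that the closure $L$ of its image in
$\Isom(\Delta)$ is unimodular. Let $N$ be a normal subgroup of finite
index in $G$, and let $C$ be a coset of $N$. Then either $C$ has
exponential conjugacy growth, or the closure $\Nb$ of the image of $N$ is
strongly transitive at infinity.
\end{proposition}

\begin{proof}
{\it Step 1: Choice of a holonomy.}
Let $g\in C$. Some frame equivalent to $\Phi_0$ has the same ends as
$g\Phi_0$. So $g\Phi_0h_0\sim\Phi_0$ for some $h_0\in\R\times\Isom(Y)$.
The group $\{h\mid\Phi h\sim\Phi\}$ does not change when $\Phi$ is
replaced by an equivalent frame or by $g\Phi$. Hence $h_0$ normalizes
$\Pt$.

Apply Lemma~\ref{lem:proj} and Proposition~\ref{prop:bounded} to the
closure of $\Pi$, and recall that being confined is an open condition. We
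obtain $(t,m)\in h_0\Pt$ such that $m$ is confined. (This is automatic
when $Y$ is a point.) Then
\begin{equation}\label{eq:holonomy}
g\,\Phi_0\,(t,m)\sim\Phi_0 .
\end{equation}
Let $y_0$ be the circumcenter of $\Fix(m)$. Let $B\subseteq Y$ be a closed
ball about $y_0$, of radius $R$, that contains $\Fix(m)$ in its interior.

The {\em core} of a frame $\Phi$ is the line $\ell_\Phi:=\Phi(\cdot,y_0)$.
From now on we consider only frames whose core has the same shape as
$\ell_{\Phi_0}$. By (B1) this class of frames is preserved by $\sim$ and
by $L$. Let $\tau$ be the least period of the shape. The {\em shift} of
$\Phi$ is the frame $(u,y)\mapsto\Phi(u+\tau,y)$. Comparing shapes in
\eqref{eq:holonomy} shows that $t\in\tau\Z$.

\smallskip

\noindent{\it Step 2: The graph of states.}
Put $T:=\tau+2R/\varepsilon$. The {\em state} $[\Phi]$ of a frame is the
pair
\[
[\Phi]:=\bigl(\ell_\Phi|_{[-T,T]},\ \Phi(0,\cdot)|_B\bigr),
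\]
and we call the first entry the {\em segment} of the state.

Suppose that $[\Phi]$ and $[\Phi']$ have the same segment, and let
$y\in B$. The rays from $\Phi(0,y)$ to $\ell_\Phi(\infty)$ and to
$\ell_{\Phi'}(\infty)$ are both within $R$ of $\ell_\Phi(T)$ at time $T$.
By (B2) they agree up to time $\tau$. The same holds in the backward
direction. So the rays from $\Phi(0,y)$ to the two ends of $\Phi'$ form a
line, which agrees with $\Phi(\cdot,y)$ on $[-\tau,\tau]$. This has two
consequences.
\begin{itemize}
\item[(a)] If $[\Phi]=[\Phi']$, then $\Phi=\Phi'$ on
$[-\tau,\tau]\times B$.
\item[(b)] Forward or backward asymptotic frames whose states have the
same segment have the same state.
\end{itemize}
Using (b) to change first the future and then the past of a core, we
obtain a third.
\begin{itemize}
\item[(c)] Every line that extends the segment of a state is the core of a
frame with that state.
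\end{itemize}

Form a directed graph on the set of states, with an arrow from the state
of each frame to the state of its shift. By (a) and (c), the successors of
a state correspond bijectively to the forward extensions of its segment by
length $\tau$. Likewise its predecessors correspond to the backward
extensions. By (B1) the out-degree and the in-degree are constant.

Frames with the same core differ by an isometry of $Y$ fixing $y_0$, and
these isometries have finitely many restrictions to $B$. So by (c) only
finitely many states have a given segment. It follows that $\Nb$ has
finitely many orbits on states, with compact open stabilizers. These are
also the orbits of $N$. The group $\Nb$ is open in $L$, and so it is
unimodular. Thus Lemma~\ref{lem:recurrence} applies, and the translate in
its conclusion may be taken by an element of $N$.

By (b), asymptotic frames have equal states after enough shifts in the
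appropriate direction. Hence equivalent frames have states in the same
component.

\smallskip

\noindent{\it Step 3: Elements with a canonical axis.}
Put $s_0:=[\Phi_0]$ and $s_1:=[\Phi_0\,(0,m)]$. These two states have the
same segment. By \eqref{eq:holonomy}, the state $gs_1$ lies in the
component of $s_0$. So there is a path of positive length from $s_0$ to
$as_1$, for some $a\in C$.

Let $w\in G$ be any element for which there is a path of length $j\ge1$
from $s_0$ to $ws_1$. The segments along this path overlap to form a
geodesic of length $j\tau+2T$, the {\em trace} of the path. The translates
of the trace by the powers of $w$ fit together to an axis $\ell_w$ of $w$.

By (c) there is a frame $\Phi$ with core $\ell_w$ and state $s_0$. The
states of its shifts follow the given path, since a successor is
determined by its segment. Therefore $\Phi(j\tau,y)=w\Phi(0,my)$ for all
$y\in B$. That is, $w$ acts on the cross-section $Y$ of $\Phi$ by an
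isometry that agrees with $m^{-1}$ on $B$.

So the axes of $w$ are exactly the lines $\Phi(\cdot,y)$ with
$y\in\Fix(m)$, and $\ell_w$ is their circumcenter. Consequently, if two
such elements satisfy $w'=xwx^{-1}$, then $x\ell_w$ and $\ell_{w'}$ agree
up to a translation of the parameter.

Let $M$ be the set of $n\in N$ for which there is a path of positive
length from $s_0$ to $ns_0$. By Lemma~\ref{lem:recurrence} we can choose
$b\in M$. Let $\gamma$ be the axis of $b$ formed from the trace of its
path, and let $\tau_b$ be its translation length. Call a directed geodesic
segment {\em standard} if it is the image of a directed subsegment of
$\gamma$ under an element of $L$.

\smallskip

\noindent{\it Case 1.} Suppose that for some $f\in M$, the trace of the
path from $s_0$ to $fs_0$ is not standard. Let $\lambda$ be the length of
this trace. For a large integer $K$ and $\nu\in\{1,2\}^k$, put
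\[
w_\nu:=fb^{K\nu_1}fb^{K\nu_2}\cdots fb^{K\nu_k}a\in C .
\]
Concatenating translates of the paths for $f$, $b$ and $a$ gives a path
from $s_0$ to $w_\nu s_1$. Let $J_\nu$ be the set of $u\in\R$ such that
$\ell_{w_\nu}|_{[u,u+\lambda]}$ is not standard. By Step~3, the conjugacy
class of $w_\nu$ determines $J_\nu$ up to translation.

The set $J_\nu$ contains the starting time of the trace of each occurrence
of $f$. It contains no $u$ for which $[u,u+\lambda]$ lies within the trace
of one of the blocks $b^{K\nu_i}$. So each such block produces one gap of
$J_\nu$ of length $K\nu_i\tau_b+O(1)$, and all other gaps have length
$O(1)$. The implied constants do not depend on $K$, $k$ or $\nu$. Thus for
large $K$, the set $J_\nu$ determines $\nu$ up to cyclic permutation. By
Lemma~\ref{lem:necklace}, $C$ has exponential conjugacy growth.

\smallskip

\noindent{\it Case 2.} Suppose that all of these traces are standard. Let
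$\mathcal L$ be the set of lines $u\mapsto x\gamma(u+j\tau)$ with $x\in L$
and $j\in\Z$. It is a finite union of $L$-orbits.

Let $\Phi\sim\Phi_0$. By two applications of Lemma~\ref{lem:recurrence},
each finite path formed by the states of shifts of $\Phi$ is contained in
a translate of a path from $s_0$ to $Ns_0$. So every segment of
$\ell_\Phi$ is standard. Since $L$ acts properly, passing to a limit gives
$\ell_\Phi\in\mathcal L$.

We claim that for each $R'$ there is $T'$ with the following property. If
$\ell,\ell'\in\mathcal L$ agree on $[-T',T']$, then $\ell'=x\ell$ for some
$x\in L$ that fixes the ball of radius $R'$ about $\ell(0)$ pointwise.

If not, take counterexamples $\ell_j,\ell_j'$ that agree on $[-j,j]$.
After translating and passing to a subsequence, we have $\ell_j=\ell$ and
$\ell'_j=x_j\ell'$ for fixed $\ell,\ell'\in\mathcal L$, and $x_j$ converges
to some $x\in L$. Then $x\ell'=\ell$. So $x_jx^{-1}$ maps $\ell_j$ to
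$\ell_j'$ and tends to the identity, a contradiction.

Now let $\Phi,\Phi'\sim\Phi_0$ be forward asymptotic, with cores that agree
on $[u_0,\infty)$. Given $R'$, apply the claim at a large time
$u\in\tau\Z$. We get $x\in L$ with $x\ell_\Phi=\ell_{\Phi'}$ that fixes the
ball of radius $R'$ about $\ell_\Phi(u)$. If $R'$ is large then $x\in\Nb$,
because $\Nb$ is open and normal in the cocompact group $L$.

For $d(y,y_0)\le R'$, the element $x$ fixes the ray $\Phi([u,\infty),y)$.
So the parallel lines $x\Phi(\cdot,y)$ and $\Phi'(\cdot,y)$ eventually
agree, and hence are equal. All of the elements $x$ fix $\ell_\Phi(u_0)$.
Letting $R'\to\infty$, we therefore obtain an element of $\Nb$ that maps
$\Phi$ to $\Phi'$.

The same argument applies to backward asymptotic frames. Thus every frame
equivalent to $\Phi_0$ lies in $\Nb\Phi_0$. It follows that $\Nb$ is
transitive on the opposite pairs $(\eta,\xi)$ with $\xi$ of type $\theta$,
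and that its stabilizer of $(\eta_0,\xi_0)$ induces a group containing
$\Pi$ on $Y$. The apartments of $\bd\Delta$ through $\eta_0$ and $\xi_0$
correspond bijectively to the apartments of $\Res\xi_0$. So by
Lemma~\ref{lem:proj}, which is not needed when $r=1$, the group $\Nb$ is
strongly transitive at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buildings}]
We use induction on $k$. Let $N$ be a normal subgroup of finite index, and
let $C$ be a coset of $N$. Put $Z:=\Delta_1\times\cdots\times\Delta_{k-1}$,
and let $L$ be the closure of the image of $G$ in $\Isom(\Delta_k)$. The
group $L\times\Isom(Z)$ contains the image of $G$ as a cocompact lattice,
so $L$ is unimodular.

By Proposition~\ref{prop:dichotomy} we may assume that $\Nb$ is strongly
transitive at infinity on $\Delta_k$. In particular $L$ is uncountable.
This is impossible when $k=1$, since $L$ is then discrete. So let $k\ge2$.

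The image of $C$ is dense in a coset of $\Nb$. By
Proposition~\ref{prop:bounded}, some $a\in C$ is confined on $\Delta_k$.
Let $p$ be the circumcenter of its fixed set, and let $H$ be the stabilizer
of $p$ in $G$. The orbit $Gp$ meets each ball in a finite set, so $H$ acts
geometrically on $Z$.

Choose a ball about $p$ that contains $\Fix(a)$ in its interior, and let
$N'$ be its pointwise stabilizer in $N$. Then $N'$ is normal of finite
index in $H$. By induction $aN'$ has exponential conjugacy growth as a
subset of $H$.

All elements of $aN'\subseteq C$ have the same fixed set in $\Delta_k$. So
an element of $G$ that conjugates one of them to another fixes $p$, and
lies in $H$. Finally, word length in $G$ is at most a constant multiple of
word length in $H$. Hence $C$ has exponential conjugacy growth in $G$.
\end{proof}

\begin{example}\label{ex:bm}
Let $G$ be a torsion-free cocompact lattice in a product $T_1\times T_2$ of
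regular trees, preserving factors and types. Suppose that the closures of
both projections are $2$-transitive on ends, as for the simple groups
of~\cite{bm2}. Then the axes in either tree carry no conjugacy invariant
beyond the translation length.

The stabilizer $H$ of a vertex $p\in T_2$ is a nonabelian free group. By
Jordan's theorem some $a\in H$ moves every neighbor of $p$. Any element of
$H$ that permutes these neighbors as $a$ does has $p$ as its only fixed
point in $T_2$. Two such elements are therefore conjugate in $G$ only if
they are conjugate in the free group $H$.
\end{example}

\section{Conjugacy growth of CAT(0) groups}\label{sec:cat0}

In this section we combine the two kinds of factors above with Riemannian
ones.

\begin{theorem}\label{thm:product}
Let $G$ act geometrically on a product $Y_1\times\cdots\times Y_q$ of
CAT(0) spaces, preserving the factors. Suppose that each $Y_i$ is a
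Euclidean space, a symmetric space of noncompact type, a Euclidean
building, or a space on which some element of $G$ acts as a rank one
isometry. Then $G$ is virtually abelian or has exponential conjugacy
growth.
\end{theorem}

The Riemannian factors are removed by the next lemma. It uses the main
theorems of~\cite{bc} and~\cite{bclm}, which together say that a finitely
generated linear group is virtually nilpotent or has exponential conjugacy
growth.

\begin{lemma}\label{lem:riemannian}
Let $E=\R^n\times M$, where $M$ is a symmetric space of noncompact type or
a point. Let $Y$ be a geodesically complete CAT(0) space or a point.
Suppose that $G$ acts geometrically on $E\times Y$, preserving the factors,
and that some orbit $Gy\subseteq Y$ meets each ball in a finite set. Then
either $G$ has exponential conjugacy growth, or some subgroup $G_0$ of
finite index has a central subgroup $A\cong\Z^n$ such that $A$ acts
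trivially on $Y$ and $G_0/A$ acts geometrically on $Y$.
\end{lemma}

\begin{proof}
The image of $G$ in $\Isom(E)$ is linear. So after passing to a subgroup of
finite index we may assume that this image is nilpotent. The stabilizer $H$
of $y$ acts geometrically on $E$, and so it has polynomial growth. Hence
$M$ is a point. By Bieberbach's theorem, $H$ has a subgroup $A\cong\Z^n$ of
finite index that acts faithfully on $\R^n$ as a lattice of translations.

If $g\in G$ has linear part $r$, then its iterated commutators with the
translation by $v$ are the translations by $(r-1)^jv$. So $r$ is both
unipotent and orthogonal, and hence $r=1$. Thus $G$ acts on $\R^n$ by
translations.

The orbits of $H$ on $Gy$ are finite. So for each generator $s$ of $G$, the
subgroup $A\cap s^{-1}As$ has finite index in $A$. If $a$ lies in this
subgroup, then $a$ and $sas^{-1}$ are elements of $A$ that act by the same
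translation, and so they are equal. After replacing $A$ by a subgroup of
finite index, we may therefore assume that $A$ is central.

Each $a\in A$ now fixes $Gy$ pointwise. Its displacement function on $Y$ is
bounded and convex, so it vanishes along every line through $y$. By
geodesic completeness, $a$ acts trivially on $Y$. Since $H/A$ is finite,
the action of $G/A$ on $Y$ is geometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Suppose that $G$ does not have exponential conjugacy growth. Apply
Theorem~\ref{thm:rankone} to each factor of the last kind in turn. We find
that $G$ acts geometrically on a product
$E\times\Delta_1\times\cdots\times\Delta_k$, where $E$ is as in
Lemma~\ref{lem:riemannian} and each $\Delta_i$ is a Euclidean building.
After passing to a subgroup of finite index, $G$ preserves types.

By Lemma~\ref{lem:riemannian}, a group $G_0/A$ acts geometrically on
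$\Delta_1\times\cdots\times\Delta_k$. If $k\ge1$, then
Theorem~\ref{thm:buildings} shows that $G_0/A$ has exponential conjugacy
growth. Then so does $G$, a contradiction. Hence $k=0$, the group $G_0/A$
is finite, and $G$ is virtually abelian.
\end{proof}

\begin{corollary}\label{cor:cube}
A group acting geometrically on a CAT(0) cube complex is virtually abelian
or has exponential conjugacy growth.
\end{corollary}

\begin{proof}
We may assume that the group $G$ is infinite. By Caprace and
Sageev~\cite[Propositions~2.6 and~3.5]{cs}, there is an invariant convex
subcomplex on which $G$ acts essentially, possibly after subdividing. This
subcomplex is a product of irreducible unbounded cube complexes, and a
subgroup of finite index preserves the factors. By~\cite[Theorem~C]{cs},
this subgroup contains an element that acts as a rank one isometry on each
factor. So Theorem~\ref{thm:product} applies.
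\end{proof}

For general spaces we use the following two results. Let $X$ be a
geodesically complete CAT(0) space, not a point, on which a group $\Gamma$
acts geometrically.
\begin{description}
\item[(D)] (Caprace and Monod~\cite[Section~1]{cm}) There is a splitting
$X=\R^n\times M\times Y_1\times\cdots\times Y_q$ whose factors are permuted
by all isometries. Here $M$ is a symmetric space of noncompact type or a
point. Each $Y_i$ is irreducible, and $\Isom(Y_i)$ is totally disconnected
with open point stabilizers. (The hypothesis in~\cite{cm} that $\Isom(X)$
fixes no point at infinity holds by~\cite[Corollary~2.7]{ab}.)
\item[(RR)] (\cite[Theorem~A]{rr}) Either $\Gamma$ contains a rank one
isometry, or $X$ is a symmetric space or a metric Euclidean building of
rank at least $2$, or $X$ is a nontrivial metric product.
\end{description}
An irreducible, proper, cocompact metric Euclidean building of rank at
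least $2$, taken with its canonical thick structure, is a Euclidean
building in the sense of Section~\ref{sec:buildings};
see~\cite[Section~4.9]{kl}.

\begin{theorem}\label{thm:complete}
A group acting geometrically on a geodesically complete CAT(0) space is
virtually abelian or has exponential conjugacy growth.
\end{theorem}

\begin{proof}
Suppose that the group $G$ does not have exponential conjugacy growth. Pass
to a subgroup of finite index that preserves the factors in (D). Since
point stabilizers are open, each orbit in $Y_i$ meets each ball in a finite
set. By Lemma~\ref{lem:riemannian}, a group $Q=G_0/A$ acts geometrically on
$Y_1\times\cdots\times Y_q$.

For each $i$, the stabilizer in $Q$ of a point in the product of the other
factors acts geometrically on $Y_i$. The space $Y_i$ is neither a product
nor a symmetric space. So by (RR), either $Y_i$ is a Euclidean building or
some element of $Q$ acts on it as a rank one isometry.

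By Theorem~\ref{thm:product}, $Q$ is virtually abelian. Hence $G$ is
virtually solvable. A virtually solvable CAT(0) group is virtually
abelian~\cite[Theorem~II.7.8]{bh}.
\end{proof}

\begin{corollary}\label{cor:geodesics}
Let $K$ be a compact, geodesically complete, locally CAT(0) geodesic space
that is not a flat manifold. Then the number of free homotopy classes of
closed geodesics of length at most $t$ in $K$ grows exponentially with $t$.
\end{corollary}

\begin{proof}
If $\pi_1K$ were virtually abelian, then by the Flat Torus Theorem and
geodesic completeness the universal cover of $K$ would be Euclidean. So
$\pi_1K$ has exponential conjugacy growth. Each nontrivial conjugacy class
that meets the ball of radius $n$ is represented by a closed geodesic of
length $O(n)$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:product} does not assume geodesic completeness. That
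hypothesis enters only when we identify the factors of the space. A version
of rank rigidity without it, stated in terms of the Tits boundary, is
proposed in~\cite{rri}.

\begin{question}
Is every CAT(0) group either virtually abelian or of exponential conjugacy
growth? Does the same alternative hold for biautomatic groups?
\end{question}

In a building we count only elements that translate in one singular
direction, so there is no reason for our exponent to be sharp.

\begin{question}
Let $G$ be a Burger--Mozes simple group, or a cocompact lattice of an
exotic $\widetilde A_2$-building. Do $\beta_G$ and the growth function of
$G$ have the same exponential rate? Is the series $\sum_n\beta_G(n)z^n$
transcendental?
\end{question}

For linear groups, the lower bound of~\cite{bclm} is uniform over all
generating sets. Our compactness arguments give no such control.

\begin{question}
If $G$ is as in Theorem~\ref{thm:product} and is not virtually abelian, is
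$\liminf\frac1n\log\beta_G(n)$ bounded away from $0$ as the generating set
varies?
\end{question}

\begin{thebibliography}{99}

\bibitem{abr} Abramenko, P.~and Brown, K.S.,
Buildings: theory and applications,
Graduate Texts in Mathematics {\bf 248}, Springer, New York, 2008.

\bibitem{ab} Adams, S.~and Ballmann, W.,
{\em Amenable isometry groups of Hadamard spaces},
Math.~Ann.~{\bf 312} (1998), 183--195.

\bibitem{bcl} Bader, U., Caprace, P.-E., and L\'ecureux, J.,
{\em On the linearity of lattices in affine buildings and ergodicity of the
singular Cartan flow},
J.~Amer.~Math.~Soc.~{\bf 32} (2019), 491--562.

\bibitem{ballmann} Ballmann, W.,
Lectures on spaces of nonpositive curvature,
DMV Seminar {\bf 25}, Birkh\"auser, Basel, 1995.

\bibitem{bf} Bestvina, M.~and Fujiwara, K.,
{\em A characterization of higher rank symmetric spaces via bounded
cohomology},
Geom.~Funct.~Anal.~{\bf 19} (2009), 11--40.

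\bibitem{bc} Breuillard, E.~and de Cornulier, Y.,
{\em On conjugacy growth for solvable groups},
Illinois J.~Math.~{\bf 54} (2010), 389--395.

\bibitem{bclm} Breuillard, E., Cornulier, Y., Lubotzky, A., and Meiri, C.,
{\em On conjugacy growth of linear groups},
Math.~Proc.~Cambridge Philos.~Soc.~{\bf 154} (2013), 261--277.

\bibitem{bh} Bridson, M.R.~and Haefliger, A.,
Metric spaces of non-positive curvature,
Grundlehren Math.~Wiss.~{\bf 319}, Springer, Berlin, 1999.

\bibitem{bm1} Burger, M.~and Mozes, S.,
{\em Groups acting on trees: from local to global structure},
Publ.~Math.~IH\'ES {\bf 92} (2000), 113--150.

\bibitem{bm2} Burger, M.~and Mozes, S.,
{\em Lattices in product of trees},
Publ.~Math.~IH\'ES {\bf 92} (2000), 151--194.

\bibitem{ccmt} Caprace, P.-E., Cornulier, Y., Monod, N., and Tessera, R.,
{\em Amenable hyperbolic groups},
J.~Eur.~Math.~Soc.~{\bf 17} (2015), 2903--2947.

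\bibitem{cf} Caprace, P.-E.~and Fujiwara, K.,
{\em Rank-one isometries of buildings and quasi-morphisms of Kac--Moody
groups},
Geom.~Funct.~Anal.~{\bf 19} (2010), 1296--1319.

\bibitem{cm} Caprace, P.-E.~and Monod, N.,
{\em Isometry groups of non-positively curved spaces: structure theory},
J.~Topol.~{\bf 2} (2009), 661--700.

\bibitem{cs} Caprace, P.-E.~and Sageev, M.,
{\em Rank rigidity for CAT(0) cube complexes},
Geom.~Funct.~Anal.~{\bf 21} (2011), 851--891.

\bibitem{ch} Ciobanu, L.~and Hermiller, S.,
{\em Conjugacy growth series and languages in groups},
Trans.~Amer.~Math.~Soc.~{\bf 366} (2014), 2803--2825.

\bibitem{dy} Ding, L.~and Yang, W.,
{\em Growth gaps and exponential genericity in acylindrically hyperbolic
groups},
arXiv:2607.25578.

\bibitem{gy} Gekhtman, I.~and Yang, W.,
{\em Counting conjugacy classes in groups with contracting elements},
J.~Topol.~{\bf 15} (2022), 620--665.

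\bibitem{gs} Guba, V.~and Sapir, M.,
{\em On the conjugacy growth functions of groups},
Illinois J.~Math.~{\bf 54} (2010), 301--313.

\bibitem{ho} Hull, M.~and Osin, D.,
{\em Conjugacy growth of finitely generated groups},
Adv.~Math.~{\bf 235} (2013), 361--389.

\bibitem{kl} Kleiner, B.~and Leeb, B.,
{\em Rigidity of quasi-isometries for symmetric spaces and Euclidean
buildings},
Publ.~Math.~IH\'ES {\bf 86} (1997), 115--197.

\bibitem{knarr} Knarr, N.,
{\em Projectivities of generalized polygons},
Ars Combin.~{\bf 25B} (1988), 265--275.

\bibitem{kottwitz} Kottwitz, R.E.,
{\em Tamagawa numbers},
Ann.~of Math.~{\bf 127} (1988), 629--646.

\bibitem{leeb} Leeb, B.,
A characterization of irreducible symmetric spaces and Euclidean buildings
of higher rank by their asymptotic geometry,
Bonner Math.~Schriften {\bf 326}, 2000.

\bibitem{pw} von Puttkamer, T.~and Wu, X.,
{\em Some results related to finiteness properties of groups for families
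of subgroups},
Algebr.~Geom.~Topol.~{\bf 20} (2020), 2885--2904.

\bibitem{rri} {\em Rank rigidity at infinity},
preprint, 2026, arXiv:2612.35211.

\bibitem{rr} {\em Rank rigidity for Hadamard spaces},
preprint, 2026, arXiv:2612.31289.

\bibitem{ruane} Ruane, K.,
{\em Dynamics of the action of a CAT(0) group on the boundary},
Geom.~Dedicata {\bf 84} (2001), 81--99.

\end{thebibliography}

\end{document}
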